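\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\dotunion}{\mathbin{\dot\cup}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\title{A linear threshold for element-connected orientations and highly connected orientations of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kir\'aly and Lau [{\bf J. Combin. Theory Ser. B} \textbf{98} (2008), 1233--1252] asked whether a graph with a $2k$-element-connected set of terminals has an orientation in which the terminals are $k$-element-connected. To our knowledge, no bound depending only on $k$ was known to suffice. We prove that $6k$ suffices, in a local form: every graph has an orientation in which any two terminals of element-connectivity at least $6k$ are joined by $k$ element-disjoint directed paths in each direction. Thus the threshold exists and is linear in $k$, although the constant $2$ remains open. The orientation can be found in polynomial time.

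As a special case, we obtain an orientation theorem for the edge-connectivity of hypergraphs of arbitrary rank. We also show that, for $k\ge2$, every $2^{14}k^6$-connected hypergraph has a $k$-connected orientation, where both vertices and hyperedges may be deleted. The proof of this last result builds on the rank-deficiency method of Bai, Bang-Jensen and Yan.
\end{abstract}

\section{Introduction}

Nash-Williams \cite{NW} proved that every graph has an orientation that keeps at least half, rounded down, of the edge-connectivity between any two vertices. Much less is known when paths must also avoid each other at vertices. Thomassen \cite{Thomassen} conjectured that sufficiently high connectivity guarantees a $k$-connected orientation. Jord\'an \cite{Jordan} proved this for $k=2$, and Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} proved it for all $k$ by packing rigid spanning subgraphs. Bai, Bang-Jensen and Yan \cite{BBY} found the sharp threshold for such packings and improved the orientation bound; see also \cite{Preserving} for recent work on vertex-connectivity and orientations.

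These packing arguments need the whole graph to be highly connected. We consider the case in which only a set $T$ of {\bf terminals} is highly connected. The edges and the non-terminals of a graph $G$ are its {\bf elements}. For distinct $u,v\in T$, let $\lambda_G(u,v)$ be the maximum number of $u$--$v$ paths no two of which share an element. For an orientation $D$, define $\lambda_D(u,v)$ in the same way using directed paths from $u$ to $v$. A set $U\subseteq T$ is {\bf $k$-element-connected} in $G$, or in $D$, if the corresponding value is at least $k$ for every ordered pair of distinct vertices of $U$.

Kir\'aly and Lau \cite{KL} proved a rooted orientation theorem. If $T$ is $2k$-element-connected and $r\in T$, then some orientation $D$ satisfies $\lambda_D(r,v)\ge k$ for all $v\in T-r$. They asked whether the root can be dispensed with, as a step towards orientation theorems for hypergraphs and for vertex-connectivity.

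\begin{problem}\label{prob:KL}
Suppose that $T$ is $2k$-element-connected in $G$. Does $G$ have an orientation in which $T$ is $k$-element-connected?
\end{problem}

Let $g(k)$ be the least number that can replace $2k$ in Problem~\ref{prob:KL}, with $g(k)=\infty$ if there is none. Nash-Williams' theorem answers the problem when every non-terminal has degree at most three, because edge-disjoint paths are then element-disjoint. For a general $n$-vertex graph, element-connectivity $O(k\log n)$ gives $2k$ element-disjoint trees containing $T$, by a theorem of Cheriyan and Salavatipour \cite{CS}. Directing $k$ of them away from a root and $k$ towards it gives the required orientation. This argument cannot show that $g(k)$ is finite: by an example of Bang-Jensen and Thomass\'e \cite{BT}, no constant element-connectivity guarantees even two such trees. We know of no earlier proof that $g(k)$ is finite for any $k\ge2$.

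Our main result gives a linear bound. It also handles all sufficiently connected pairs of terminals with one orientation.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and let $G$ be a graph with terminal set $T$. Then $G$ has an orientation $D$ such that $\lambda_D(u,v)\ge k$ for all distinct $u,v\in T$ with $\lambda_G(u,v)\ge6k$.
\end{theorem}

An {\bf orientation} of a hypergraph divides each hyperedge into tails and heads. A directed path may traverse a hyperedge from any of its tails to any of its heads.

\begin{corollary}\label{cor:main}
Let $k$ be a positive integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $2k\le g(k)\le6k$.
\item Every hypergraph has an orientation in which any two vertices joined by $6k$ hyperedge-disjoint paths are joined by $k$ hyperedge-disjoint directed paths in each direction.
\end{enumerate}
\end{corollary}

Part (a) settles the existence and the order of growth of $g(k)$. We do not reach the constant $2$ asked for in Problem~\ref{prob:KL}.

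The method of \cite{BBY} bounds the rank deficiency of a subgraph by the number of omitted edges, and then applies the matroid union theorem. Our argument has a similar form, for a matroid in which terminals and non-terminals have different weights. Let $B=(U\dotunion W,E)$ be a graph with terminal set $U\ne\varnothing$ in which $W$ is independent. Give the vertices of $U$ weight $k$ and those of $W$ weight $1$, and write $\omega(A)$ for the weight of a vertex set $A$. The sets $I\subseteq E$ with $|F|\le\omega(V(F))-k$ for every nonempty $F\subseteq I$ are the independent sets of a matroid. Let $r$ be its rank function, and put $\rho=\omega(U\cup W)-k$. For $X\subseteq U$, let $\delta(X)$ be the number of edges between $X$ and $U\setminus X$ plus the number of vertices of $W$ with neighbors in both sets.

\begin{theorem}\label{thm:rank}
Suppose that every vertex of $W$ has degree at least three and that
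\begin{equation}\label{eq:partition}
\sum_{X\in\cP}\delta(X)\ge6k(|\cP|-1)\qquad\text{for every partition $\cP$ of $U$.}
\end{equation}
Then $2\bigl(\rho-r(F)\bigr)\le|E\setminus F|$ for every $F\subseteq E$.
\end{theorem}

Condition \eqref{eq:partition} is weaker than $6k$-element-connectivity, and it still holds after a terminal of degree at most $6k$ is deleted. This slack lets us treat edges between non-terminals by decomposing along small cuts. The decomposition technique is due to Lau \cite{LauTrees,LauForests}, and Kir\'aly and Lau \cite{KL} used it for rooted orientations. The new point is an extension theorem that allows arbitrary prescribed directions on the boundary of a piece and makes the terminals inside the piece highly connected in both directions.

Our second result allows the terminals to be deleted too. The {\bf incidence graph} of a hypergraph $\cH$ joins each vertex to the hyperedges containing it. Call $\cH$ {\bf $K$-connected} if it has more than $K$ vertices and, whenever fewer than $K$ vertices of the incidence graph are deleted, the remaining vertices of $\cH$ lie in one component. For an orientation of $\cH$, use strong components instead. For graphs these are the usual notions.

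\begin{theorem}\label{thm:hyper}
For every integer $k\ge2$, every $2^{14}k^6$-connected hypergraph has a $k$-connected orientation.
\end{theorem}

The matroid in Theorem~\ref{thm:rank} has an explicit rank formula, so we can bound its deficiency directly. Theorem~\ref{thm:hyper} uses the rigidity matroid, for which we rely on the deficiency bound that \cite{BBY} obtains from disjoint copies of a graph.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the results we use. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:element}, and Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}. Section~\ref{sec:remarks} gives an algorithm and two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and loopless, and they may have parallel edges. For an edge set $F$, let $V(F)$ be the set of ends of its edges, and let $F[A]$ be the set of its edges with both ends in $A$. We write $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$.

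By Menger's theorem, $\lambda(u,v)$ is the least number of elements that meet all paths from $u$ to $v$, both in graphs and in digraphs. Since terminals are not elements, distinct terminals $u,v,w$ satisfy
\begin{equation}\label{eq:transitive}
\lambda(u,w)\ge\min\{\lambda(u,v),\lambda(v,w)\}.
\end{equation}

A graph with terminals is {\bf normal} if it is simple and no two terminals are adjacent. Every edge then has a non-terminal end. Hence paths are element-disjoint exactly when they share no non-terminal, and Menger's theorem holds with sets of non-terminals. An edge is {\bf inner} if both its ends are non-terminals.

Let $Z$ be a set of non-terminals and $U$ a set of terminals in a normal graph. A {\bf $Z$--$U$ fan} is a family $(P_s)_{s\in Z}$ of paths such that $P_s$ joins $s$ to $U$, only its end lies in $U$, and no two of the paths share a non-terminal. A {\bf signing} of $Z$ is a partition $Z=Z^+\dotunion Z^-$, where either part may be empty. In an orientation, a fan {\bf respects} the signing if $P_s$ is directed away from $s$ for $s\in Z^+$ and towards $s$ for $s\in Z^-$.

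\subsection{Matroids}

The first two results are due to Edmonds \cite{Edmonds70,Edmonds65}, and the third is the rank form of Rado's theorem \cite{Rado}; see also \cite{FrankBook,Oxley}.

\begin{theorem}\label{thm:count}
Let $\beta$ be a nondecreasing integer-valued submodular function on the subsets of a finite set $E$, nonnegative on nonempty sets. The sets $I$ with $|F|\le\beta(F)$ for all nonempty $F\subseteq I$ are the independent sets of a matroid. The rank of $F$ is the minimum of $|F_0|+\sum_{i=1}^{t}\beta(F_i)$ over all partitions $F=F_0\dotunion F_1\dotunion\cdots\dotunion F_t$ with $t\ge0$ and $F_1,\ldots,F_t$ nonempty.
\end{theorem}

\begin{theorem}\label{thm:union}
In a matroid on $E$ with rank function $r$, the largest total size of two disjoint independent sets is $\min_{F\subseteq E}\bigl(|E\setminus F|+2r(F)\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:rado}
Let $(E_\gamma)_{\gamma\in\Gamma}$ be a finite family of subsets of a matroid with rank function $r$. Call $A\subseteq\Gamma$ independent if the sets $E_\gamma$, $\gamma\in A$, have distinct representatives forming an independent set. This defines a matroid on $\Gamma$, in which $A$ has rank
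\[
\min_{C\subseteq A}\Bigl(|A\setminus C|+r\Bigl(\bigcup_{\gamma\in C}E_\gamma\Bigr)\Bigr).
\]
\end{theorem}

The matroid of Theorem~\ref{thm:rank} arises from Theorem~\ref{thm:count} with $\beta(F)=\omega(V(F))-k$. For bipartite graphs it is a matroid of Whiteley \cite{Whiteley}. Frank \cite{FrankRooted} used count matroids of this kind to study rooted connectivity.

\subsection{Rigidity and orientations}

We use Hakimi's criterion \cite{Hakimi} for prescribed in-degrees.

\begin{theorem}\label{thm:hakimi}
A graph $(V,I)$ has an orientation with in-degree $h(v)\in\mathbb Z_{\ge0}$ at each vertex $v$ if and only if $|I|=h(V)$ and $|I[A]|\le h(A)$ for all $A\subseteq V$.
\end{theorem}

The rest of this subsection is needed only in Section~\ref{sec:hyper}. Let $r_d$ be the rank function of the generic $d$-dimensional rigidity matroid. The complete graph on $n\ge d$ vertices has rank $dn-\binom{d+1}{2}$, and a spanning subgraph is {\bf minimally $d$-rigid} if its edges form a base.

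Let $H=(V,E)$ be a simple graph. Following Jackson and Jord\'an \cite{JJ}, a nonempty set $X\subseteq V$ is a {\bf fragment} if $X^*=V\setminus(X\cup N_H(X))$ is nonempty, and it is {\bf $s$-deficient} if $|N_H(X)|<s$. A family of fragments is {\bf half-disjoint} if, for every pair of vertices, at most two members $X$ have one vertex of the pair in $X$ and the other in $X^*$. Let $t'_s(H)$ be the maximum of $\sum_X(s-|N_H(X)|)$ over half-disjoint families of $s$-deficient fragments.

Bai, Bang-Jensen and Yan \cite[Lemma~3.3]{BBY} proved the next result by applying the augmentation theorem of \cite{JJ} to many disjoint copies of $H$.

\begin{theorem}\label{thm:BBY}
Let $d\ge2$ and $s=d(d+1)$. Every simple graph $H$ on $n\ge s+1$ vertices satisfies
\[
2\Bigl(dn-\binom{d+1}{2}-r_d(H)\Bigr)\le t'_s(H).
\]
\end{theorem}

The following statement is established in \cite[Section~4]{GJKV}. The argument there orients $J_1$ and $J_2$ separately, so it also applies when their union has parallel edges.

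\begin{theorem}\label{thm:GJKV}
Let $k\ge2$ and $d=4k-4$. Any two minimally $d$-rigid graphs $J_1,J_2$ on the same set of at least $\binom{d+1}{2}$ vertices have orientations whose union is a $k$-connected digraph.
\end{theorem}

\section{Rank bounds and packings}\label{sec:rank}

We first prove the rank inequality. It yields two disjoint bases, which we orient in opposite directions as in \cite{Jordan,GJKV}. The two bases may share non-terminals, which is how we avoid the obstruction of \cite{BT}. The factor three in the count has the same origin as in the tree-packing theorem of Frank, Kir\'aly and Kriesell \cite{FKK}.

\subsection{Proof of the rank inequality}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $\beta(F)=\omega(V(F))-k$. Among the partitions $F=F_0\dotunion\cdots\dotunion F_t$ attaining $r(F)$ in Theorem~\ref{thm:count}, choose one with $t$ minimum. For $i\ge1$, let $X_i=V(F_i)\cap U$. This set is nonempty because $W$ is independent. If $X_i$ and $X_j$ intersect for distinct $i,j\ge1$, then $\beta(F_i\cup F_j)\le\beta(F_i)+\beta(F_j)$, contrary to the choice of $t$. So $X_1,\ldots,X_t$ are disjoint. Add singletons to obtain a partition $\cP$ of $U$, and put $p=|\cP|$.

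Let $E_0=E\setminus(F_1\cup\cdots\cup F_t)$. For $w\in W$, let $m_w$ be the number of indices $i\ge1$ with $w\in V(F_i)$, and let $e_w$ be the number of edges of $E_0$ at $w$. Let $e$ be the number of edges joining terminals in different parts of $\cP$; all of them lie in $E_0$. We have
\[
\sum_{i=1}^{t}\beta(F_i)=k(|U|-p)+\sum_{w\in W}m_w
\qquad\text{and}\qquad
\rho=k(|U|-1)+|W|.
\]
Since $|E\setminus F|+2|F_0|\ge|E_0|\ge e+\sum_we_w$, it follows that
\begin{equation}\label{eq:count}
|E\setminus F|+2r(F)-2\rho\ge e+\sum_{w\in W}c_w-2k(p-1),
\qquad\text{where }c_w=e_w+2m_w-2.
\end{equation}

Let $j_w$ be the number of parts of $\cP$ containing a neighbor of $w$. Then $j_w\le m_w+e_w$. If $m_w=0$, then $e_w$ is the degree of $w$, which is at least three, and so $c_w=e_w-2\ge e_w/3\ge j_w/3$. If $m_w\ge1$, then $c_w\ge e_w+m_w-1\ge j_w-1$. Thus $c_w\ge0$ for every $w$, and $c_w\ge j_w/3$ whenever $j_w\ge2$. By \eqref{eq:partition},
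\[
e+\sum_{w\in W}c_w\ge\frac13\Bigl(2e+\sum_{w:\,j_w\ge2}j_w\Bigr)=\frac13\sum_{X\in\cP}\delta(X)\ge2k(p-1).
\]
Hence the right-hand side of \eqref{eq:count} is nonnegative.
\end{proof}

\subsection{Orientations of bipartite graphs}

\begin{lemma}\label{lem:bipartite}
Let $B$ be a simple bipartite graph whose classes are a nonempty terminal set $U$ and a set of non-terminals. If \eqref{eq:partition} holds, then $B$ has an orientation in which $U$ is $k$-element-connected.
\end{lemma}

\begin{proof}
Delete the non-terminals of degree at most one, and replace each non-terminal of degree two by an edge joining its neighbors. This does not change $\delta$, and it suffices to orient the resulting graph $(U\dotunion W,E)$.

Every independent set has at most $\rho$ edges. By Theorems~\ref{thm:rank} and~\ref{thm:union}, there are therefore two disjoint independent sets $I_1,I_2$ of size $\rho$. Fix $u_0\in U$. Put $h(u_0)=0$, and $h(v)=\omega(v)$ for every other vertex $v$. For $i\in\{1,2\}$, we have $|I_i|=h(U\cup W)$ and
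\begin{equation}\label{eq:sparse}
|I_i[A]|\le\omega(A)-k\le h(A)\qquad\text{whenever }A\cap U\ne\varnothing.
\end{equation}
A set avoiding $U$ spans no edge. So Theorem~\ref{thm:hakimi} gives an orientation $D_i$ of $(U\cup W,I_i)$ with in-degrees $h$.

Let $R$ be a set of elements such that some terminal is not reachable from $u_0$ in $D_i-R$. Put $S=R\cap W$, and let $A$ be the set of vertices of $D_i-R$ that are not reachable from $u_0$. Every arc with head in $A$ belongs to $R$ or has its tail in $A\cup S$. By \eqref{eq:sparse},
\[
\omega(A)\le|R\setminus S|+|I_i[A\cup S]|\le|R\setminus S|+\omega(A)+|S|-k,
\]
so $|R|\ge k$. Thus $\lambda_{D_i}(u_0,v)\ge k$ for all $v\in U-u_0$.

Orient $I_1$ as in $D_1$, orient $I_2$ as in the reverse of $D_2$, and orient the other edges arbitrarily. The lemma follows from \eqref{eq:transitive}.
\end{proof}

\section{A linear bound for element-connected orientations}\label{sec:element}

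It remains to deal with inner edges. We delete an inner edge if the hypothesis survives. Otherwise the edge lies in a small cut, and we split the graph there. One side is oriented first, with the other side replaced by a single terminal. The other side is then oriented so that it can do the work of that terminal.

\subsection{Gluing along a separation}

A {\bf separation} of a normal graph $G$ is a partition $(X,S,Y)$ of $V(G)$ such that $S$ contains no terminal and no edge joins $X$ to $Y$. It defines two normal graphs.
\begin{itemize}
\item $G_X$ is obtained from $G[X\cup S]$ by adding a new terminal $y$ adjacent to all of $S$.
\item $G_Y$ is obtained from $G[Y\cup S]$ by deleting the edges inside $S$ and adding a new terminal $x$ adjacent to all of $S$.
\end{itemize}
Each edge of $G$ belongs to exactly one of $G_X-y$ and $G_Y-x$.

\begin{lemma}\label{lem:contract}
For distinct terminals $u,u'\in X$ and distinct terminals $v,v'\in Y$,
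\[
\lambda_{G_X}(u,u')\ge\lambda_G(u,u'),\qquad
\lambda_{G_X}(u,y)\ge\lambda_G(u,v),\qquad
\lambda_{G_Y}(v,v')\ge\lambda_G(v,v').
\]
\end{lemma}

\begin{proof}
A path of $G$ becomes a walk in $G_X$ when each maximal subpath in $Y$ is replaced by $y$. It becomes a walk in $G_Y$ when each maximal subpath in $X$ is replaced by $x$ and each edge inside $S$ by a detour through $x$. Neither operation adds a non-terminal to the path.
\end{proof}

An orientation of $G_X$ {\bf induces} a signing of $S$, in which $s\in S^+$ exactly when the edge $sy$ is directed towards $y$.

\begin{lemma}\label{lem:glue}
Let $D_X$ be an orientation of $G_X$, and let $U$ be a nonempty set of terminals in $Y$. Let $D_Y$ be an orientation of $G_Y-x$ in which $U$ is $k$-element-connected and which has an $S$--$U$ fan respecting the signing induced by $D_X$. Let $D$ be the orientation of $G$ formed by $D_X-y$ and $D_Y$. Then the following hold for distinct terminals $u,u'\in X$ and every $v\in U$.
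\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_{D_X}(u,u')\ge k$, then $\lambda_D(u,u')\ge k$.
\item If $\lambda_{D_X}(u,y)\ge k$, then $\lambda_D(u,v)\ge k$. If $\lambda_{D_X}(y,u)\ge k$, then $\lambda_D(v,u)\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P_s)_{s\in S}$ be the fan, and let $R$ be a set of fewer than $k$ non-terminals of $G$. Put
\[
R'=(R\cap X)\cup\{s\in S:P_s\text{ meets }R\}.
\]
The paths $P_s$ avoid $X$ and share no non-terminal, so $|R'|\le|R|<k$. Also $R\cap S\subseteq R'$. In each case, $D_X-R'$ contains a directed path $Q$ between the two terminals in the hypothesis, and $Q-y$ lies in $D-R$.

If $Q$ enters $y$ from $s$, then $s\in S^+\setminus R'$, so $P_s$ leads from $s$ to $U$ in $D-R$. If $Q$ leaves $y$ for $s'$, then $P_{s'}$ leads from $U$ to $s'$ in $D-R$. Moreover, every vertex of $U$ reaches every other in $D_Y-R$. Replacing $y$ in $Q$ by these paths gives the required directed walk in $D-R$.
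\end{proof}

\subsection{An extension theorem}

\begin{theorem}\label{thm:extension}
Let $G$ be a normal graph, let $z$ be a terminal with neighbor set $Z$, and let $U$ be a nonempty set of terminals other than $z$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U$ is $6k$-element-connected in $G$, and
\item $|Z|\le6k$ and $G-z$ has a $Z$--$U$ fan.
\end{enumerate}
Then, for every signing of $Z$, the graph $G-z$ has an orientation in which $U$ is $k$-element-connected and some $Z$--$U$ fan respects the signing.
\end{theorem}

\begin{proof}
We first reduce to the case in which $U+z$ is the whole terminal set. Let $w$ be any other terminal. Replace $w$ by a clique of new non-terminals $w_s$, one for each neighbor $s$ of $w$, and join $w_s$ to $s$. A subpath $s,w,s'$ can be replaced by $s,w_s,w_{s'},s'$, so (i) and (ii) still hold. Given an orientation of the new graph, direct $sw$ as $sw_s$ is directed. Contracting the clique turns element-disjoint directed paths into element-disjoint directed walks, so the conclusion carries back to $G$.

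Assume from now on that the terminal set is $U+z$. We use induction on the number of inner edges.

\medskip\noindent\emph{Case 1: $G$ has no inner edge.}
Then $G-z$ is bipartite with $U$ as one class. By (ii), every vertex of $Z$ has a neighbor in $U$. Let $\cP$ be a partition of $U$ with at least two parts, and compute $\delta$ in $G-z$. For $X\in\cP$, let $Z_X$ be the set of vertices of $Z$ whose neighbors in $U$ all lie in $X$.

Deleting $Z_X$ and the non-terminals counted by $\delta(X)$ separates $X$ from all other terminals of $G$. So (i) gives $\delta(X)+|Z_X|\ge6k$. The sets $Z_X$ are disjoint, and hence
\[
\sum_{X\in\cP}\delta(X)\ge6k|\cP|-|Z|\ge6k(|\cP|-1).
\]
By Lemma~\ref{lem:bipartite}, $G-z$ has an orientation in which $U$ is $k$-element-connected.

If a vertex $s\in Z^+$ has no outgoing arc, then it lies on no directed path between terminals, and we reverse one arc at $s$. We do the same for each vertex of $Z^-$ with no incoming arc. Every edge has only one non-terminal end, so these changes do not interfere with each other. The required fan now consists of single arcs.

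\medskip\noindent\emph{Case 2: $G$ has an inner edge $e$.}
If $G-e$ satisfies (i) and (ii), we apply induction and orient $e$ arbitrarily. Suppose that it does not.

\begin{claim}\label{clm:cut}
There is a separation $(X,S,Y)$ of $G$ with $z\in X$, $|S|\le6k$ and $U\cap Y\ne\varnothing$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e=ab$, where $a\in S$ and $b$ is the only neighbor of $a$ in $Y$, and
\item $G_Y-x$ has an $S$--$(U\cap Y)$ fan.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
If (i) fails in $G-e$, put $m=6k$. By Menger's theorem, $G-e$ has a separation $(X_0,S_0,Y)$ with $|S_0|<m$ in which both $X_0$ and $Y$ meet $U$. We name the sides so that $z\in X_0$.

Otherwise (ii) fails in $G-e$. Put $m=|Z|$. Then $G-e$ has a separation $(X_0,S_0,Y)$ with $|S_0|<m$, $z\in X_0$ and $U\subseteq Y$.

In both cases, $G$ has $m$ element-disjoint paths from a terminal in $X_0$ to $U\cap Y$. Each meets $S_0$ or crosses from $X_0$ to $Y$ along $e$. Hence $|S_0|=m-1$ and $e=ab$ with $a\in X_0$ and $b\in Y$. Put $S=S_0+a$ and $X=X_0-a$. Then $(X,S,Y)$ is a separation of $G$ satisfying (a). Each of the $m$ paths contains exactly one vertex of $S$. The segments from these vertices to the first subsequent vertex of $U$ form the fan in (b).
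\end{proof}

Put $U_X=(U\cap X)+y$ and $U_Y=U\cap Y$. By Lemma~\ref{lem:contract}, $U_X$ is $6k$-element-connected in $G_X$. We have $Z\subseteq X\cup S$, and redirecting each path of the fan in (ii) to $y$ when it first enters $Y$ gives a $Z$--$U_X$ fan in $G_X-z$. The graph $G_X$ has fewer inner edges than $G$, since it does not contain $e$. By induction, $G_X-z$ has an orientation $D_X$ in which $U_X$ is $k$-element-connected and some $Z$--$U_X$ fan $(Q_s)_{s\in Z}$ respects the given signing. Give $S$ the signing induced by $D_X$.

In $G_Y$, the only neighbors of $a$ are $x$ and $b$. Let $G'$ be obtained from $G_Y$ by deleting $a$ and adding the edge $xb$, and give $b$ the sign of $a$. By Lemma~\ref{lem:contract} and Claim~\ref{clm:cut}, the normal graph $G'$ satisfies (i) and (ii) with $x$ and $U_Y$ in place of $z$ and $U$. Its inner edges are inner edges of $G$ other than $e$, so induction gives an orientation of $G'-x$.

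Direct $ab$ away from $a$ if $a\in S^+$, and towards $a$ otherwise. We obtain an orientation $D_Y$ of $G_Y-x$ in which $U_Y$ is $k$-element-connected and some $S$--$U_Y$ fan $(P_s)_{s\in S}$ respects the signing of $S$.

Let $D$ be the orientation of $G-z$ formed by $D_X-y$ and $D_Y$. Apply Lemma~\ref{lem:glue} to the separation $(X-z,S,Y)$ of $G-z$. Together with the connectivity of $U_Y$ in $D_Y$, it shows that $U$ is $k$-element-connected in $D$.

Finally, whenever a path $Q_s$ has last edge $s'y$, replace this edge by $P_{s'}$. The directions agree, by the definition of the induced signing. Different paths $Q_s$ give different vertices $s'$, and each $P_{s'}-s'$ lies in $Y$. So the resulting paths form a $Z$--$U$ fan in $D$ that respects the signing of $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Subdivide every edge once. This makes the graph normal and preserves $\lambda_G$. An orientation of the subdivision gives an orientation of the original graph with no smaller values of $\lambda$, because a subdividing vertex that is a source or a sink lies on no directed path between terminals.

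By \eqref{eq:transitive}, the pairs with $\lambda_G(u,v)\ge6k$ divide $T$ into equivalence classes. It therefore suffices to prove the following statement by induction on $q$.

\begin{quote}
If $T_1,\ldots,T_q$ are disjoint nonempty $6k$-element-connected sets of terminals in a normal graph $G$, then $G$ has an orientation in which each $T_i$ is $k$-element-connected.
\end{quote}

For $q=1$, add an isolated terminal $z$ and apply Theorem~\ref{thm:extension}. Let $q\ge2$, and call the sets $T_i$ {\bf groups}. If two terminals in different groups satisfy $\lambda_G(u,v)\ge6k$, we merge the two groups and apply induction. So assume that this never happens.

A separation $(X,S,Y)$ with $|S|<6k$ has every group inside $X$ or inside $Y$. Call a separation {\bf tight} if, for some $i\ne j$, it minimizes $|S|$ subject to $T_i\subseteq X$ and $T_j\subseteq Y$. In that case $|S|=\lambda_G(u,v)<6k$ for all $u\in T_i$ and $v\in T_j$. Choose a tight separation $(X,S,Y)$, with its indices $i$ and $j$, so that $|Y|$ is minimum.

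We show that $T_j$ is the only group in $Y$. Suppose that $T_l\subseteq Y$ with $l\ne j$. Let $(X',S',Y')$ be a tight separation between $T_j$ and $T_l$, with its sides named so that $T_i\subseteq X'$. There are separations
\[
(X\cup X',\,S_1,\,Y\cap Y')\qquad\text{and}\qquad(X\cap X',\,S_2,\,Y\cup Y')
\]
with $|S_1|+|S_2|=|S|+|S'|$. The second has $T_i$ and $T_j$ on different sides, so $|S_2|\ge|S|$ and hence $|S_1|\le|S'|$. The first has $T_j$ and $T_l$ on different sides, so it is tight. But $Y\cap Y'$ omits one of these groups and is therefore smaller than $Y$, a contradiction.

By Lemma~\ref{lem:contract} and induction, $G_X$ has an orientation $D_X$ in which the $q-1$ groups in $X$ are $k$-element-connected. By Lemma~\ref{lem:contract} again, $T_j$ is $6k$-element-connected in $G_Y$. There are $|S|$ element-disjoint paths from a vertex of $T_i$ to a vertex of $T_j$, and their final segments give an $S$--$T_j$ fan in $G_Y-x$.

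Apply Theorem~\ref{thm:extension} to $G_Y$, with $z=x$, $U=T_j$ and the signing induced by $D_X$, to obtain an orientation $D_Y$ of $G_Y-x$. In the union of $D_X-y$ and $D_Y$, the group $T_j$ is $k$-element-connected, and so are the other groups by Lemma~\ref{lem:glue}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bound in (a) follows from Theorem~\ref{thm:main}. For the lower bound, take two terminals joined by $2k-1$ parallel edges.

For (b), apply Theorem~\ref{thm:main} to the incidence graph, with the vertices of the hypergraph as terminals. Make $v$ a tail of a hyperedge $h$ if the edge $vh$ is directed towards $h$, and a head otherwise.
\end{proof}

\section{Highly connected orientations of hypergraphs}\label{sec:hyper}

We treat each large hyperedge as an extra vertex, and let each small hyperedge supply one edge of our choice. Theorem~\ref{thm:BBY} bounds the rigidity deficiency caused by omitting some of these resources. The matroid union theorem then gives two rigid graphs that use different resources.

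\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Put $d=4k-4$, $s=d(d+1)$, $\ell=2s$ and $K=s\ell^2$. Since $s<16k^2$, we have $K=4s^3<2^{14}k^6$. Let $\cH$ be a $K$-connected hypergraph with vertex set $U$. Call a hyperedge {\bf large} if it has at least $\ell$ vertices, and {\bf small} otherwise. Let $V$ consist of $U$ and the large hyperedges. Put $n=|V|>K$ and $\rho_d=dn-\binom{d+1}{2}$.

Let $\Gamma$ consist of the small hyperedges and the incidences $(v,h)$ with $h$ large and $v\in h$. To each $\gamma\in\Gamma$ we assign a set $E_\gamma$ of edges of the complete graph on $V$. For an incidence $(v,h)$ it is $\{vh\}$, and for a small hyperedge it is the set of all pairs in that hyperedge. For $C\subseteq\Gamma$, let $H_C$ be the simple graph on $V$ with edge set $\bigcup_{\gamma\in C}E_\gamma$.

\begin{claim}\label{clm:hyper}
For every $C\subseteq\Gamma$, we have $2\bigl(\rho_d-r_d(H_C)\bigr)\le|\Gamma\setminus C|$.
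\end{claim}

\begin{proof}[Proof of the claim]
Let $X$ be an $s$-deficient fragment of $H_C$, and put $N=N_{H_C}(X)$. Let $a(X)$ be the number of incidences in $\Gamma$ whose edge joins $X$ to $X^*$, and let $b(X)$ be the number of small hyperedges meeting both sets. None of these members of $\Gamma$ lies in $C$. We show that
\begin{equation}\label{eq:fragment}
\frac{a(X)}{2}+\frac{b(X)}{\ell^2}\ge s-|N|.
\end{equation}

Suppose first that both $X$ and $X^*$ meet $U$. From the incidence graph, delete $N$, the small hyperedges counted by $b(X)$, and the large hyperedges of the incidences counted by $a(X)$. This separates $X\cap U$ from $X^*\cap U$. Hence $a(X)+b(X)\ge K-|N|\ge\ell^2(s-|N|)$, which implies \eqref{eq:fragment}.

Otherwise one of $X$ and $X^*$ consists of large hyperedges. Let $h$ be one of them. Every vertex of $h$ lies in $N$ or in the other of the two sets. Hence $a(X)\ge\ell-|N|\ge2(s-|N|)$, and again \eqref{eq:fragment} holds.

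Sum \eqref{eq:fragment} over a half-disjoint family of $s$-deficient fragments. Each incidence is counted at most twice, and each small hyperedge at most $2\binom{\ell-1}{2}\le\ell^2$ times. So $t'_s(H_C)\le|\Gamma\setminus C|$, and the claim follows from Theorem~\ref{thm:BBY}.
\end{proof}

Let $M$ be the matroid on $\Gamma$ that Theorem~\ref{thm:rado} induces from the rigidity matroid. Its rank is at most $\rho_d$. For each $A\subseteq\Gamma$, there is a set $C\subseteq A$ with $r_M(A)=|A\setminus C|+r_d(H_C)$. By Claim~\ref{clm:hyper},
\[
|\Gamma\setminus A|+2r_M(A)\ge|\Gamma\setminus C|+2r_d(H_C)\ge2\rho_d.
\]
By Theorem~\ref{thm:union}, $M$ has two disjoint independent sets of size $\rho_d$. Their representatives form minimally $d$-rigid graphs $J_1,J_2$ on $V$, and each member of $\Gamma$ supplies at most one edge to the two graphs together.

By Theorem~\ref{thm:GJKV}, $J_1$ and $J_2$ have orientations whose union $J$ is $k$-connected. Transfer these directions to the incidence graph as follows. An arc supplied by an incidence keeps its direction. An arc $uv$ supplied by a small hyperedge $h$ becomes the directed path $u,h,v$. Orient the remaining incidences arbitrarily.

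The oriented incidence graph contains a subdivision of $J$. By Menger's theorem, any two vertices of $U$ are therefore joined by $k$ internally disjoint directed paths in each direction. So the orientation of $\cH$ is $k$-connected.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} is constructive.

\begin{proposition}\label{prop:algorithm}
The orientation in Theorem~\ref{thm:main} can be found in deterministic polynomial time.
\end{proposition}

\begin{proof}
Conditions (i) and (ii) of Theorem~\ref{thm:extension}, the separation in Claim~\ref{clm:cut}, and a tight separation with $|Y|$ minimum can all be tested or found by maximum-flow computations. The induction on the groups has at most $|T|$ steps and does not increase the order of the graph. The cliques introduced in Theorem~\ref{thm:extension} increase the size polynomially, once for each group.

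In Case~2, the inner edges of $G_X$ and of $G'$ form disjoint sets of inner edges of $G$, neither containing $e$, and neither graph has more vertices than $G$. So the number of recursive calls is linear in the number of inner edges.

In Case~1, independence in the count matroid is tested by minimum-cut computations. The two bases are then found by Edmonds' matroid partition algorithm \cite{Edmonds65}, and their orientations by maximum flows.
\end{proof}

Since $\lambda_D\le\lambda_G$ for every orientation $D$, we obtain a constant-factor approximation. If some orientation makes $T$ $\kappa$-element-connected, then the algorithm finds one that makes it $\lfloor\kappa/6\rfloor$-element-connected.

The constant $6$ comes from non-terminals of degree three in the proof of Theorem~\ref{thm:rank}. Reaching $2$ appears to require letting the same edges serve in both directions from the root, which two disjoint bases cannot do.

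Theorem~\ref{thm:main} treats all pairs of terminals, but only for one value of $k$ at a time. Theorem~\ref{thm:hyper} allows terminals to be deleted, but only in incidence graphs, where the non-terminals are independent. We do not know whether either restriction can be removed.

\begin{problem}
Is there a constant $c$ such that every graph with terminals has an orientation $D$ with $\lambda_D(u,v)\ge\lfloor\lambda_G(u,v)/c\rfloor$ for all distinct terminals $u,v$?
\end{problem}

\begin{problem}
Is there a function $\varphi$ such that, for each $k$, every graph has an orientation in which any two vertices joined by $\varphi(k)$ internally disjoint paths are joined by $k$ internally disjoint directed paths in each direction?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBY} H. Bai, J. Bang-Jensen and J. Yan, Sharp connectivity thresholds for mixed rigidity packings and improved bounds for highly connected orientations of graphs, arXiv:2609.24463 (2026).

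\bibitem{BT} J. Bang-Jensen and S. Thomass\'e, Highly connected hypergraphs containing no two edge-disjoint spanning connected subhypergraphs, \emph{Discrete Appl. Math.} \textbf{131} (2003), 555--559.

\bibitem{CS} J. Cheriyan and M. R. Salavatipour, Packing element-disjoint Steiner trees, \emph{ACM Trans. Algorithms} \textbf{3} (2007), Article 47.

\bibitem{Edmonds65} J. Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69} (1965), 67--72.

\bibitem{Edmonds70} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{FrankRooted} A. Frank, Rooted $k$-connections in digraphs, \emph{Discrete Appl. Math.} \textbf{157} (2009), 1242--1254.

\bibitem{FrankBook} A. Frank, \emph{Connections in Combinatorial Optimization}, Oxford University Press, 2011.

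\bibitem{FKK} A. Frank, T. Kir\'aly and M. Kriesell, On decomposing a hypergraph into $k$ connected sub-hypergraphs, \emph{Discrete Appl. Math.} \textbf{131} (2003), 373--383.

\bibitem{GJKV} D. Garamv\"olgyi, T. Jord\'an, Cs. Kir\'aly and S. Vill\'anyi, Highly connected orientations from edge-disjoint rigid subgraphs, \emph{Forum Math. Pi} \textbf{13} (2025), Paper No.~e11.

\bibitem{Hakimi} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} \textbf{279} (1965), 290--308.

\bibitem{JJ} B. Jackson and T. Jord\'an, Independence free graphs and vertex connectivity augmentation, \emph{J. Combin. Theory Ser. B} \textbf{94} (2005), 31--77.

\bibitem{Jordan} T. Jord\'an, On the existence of $k$ edge-disjoint 2-connected spanning subgraphs, \emph{J. Combin. Theory Ser. B} \textbf{95} (2005), 257--262.

\bibitem{KL} T. Kir\'aly and L. C. Lau, Approximate min--max theorems for Steiner rooted-orientations of graphs and hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 1233--1252.

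\bibitem{LauForests} L. C. Lau, Packing Steiner forests, in \emph{Integer Programming and Combinatorial Optimization}, Lecture Notes in Comput. Sci. 3509, Springer, 2005, 362--376.

\bibitem{LauTrees} L. C. Lau, An approximate max-Steiner-tree-packing min-Steiner-cut theorem, \emph{Combinatorica} \textbf{27} (2007), 71--90.

\bibitem{NW} C. St. J. A. Nash-Williams, On orientations, connectivity and odd-vertex-pairings in finite graphs, \emph{Canad. J. Math.} \textbf{12} (1960), 555--567.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Preserving} Preserving node connectivity: edge sampling, orientations and a question of Lov\'asz, arXiv:2612.34646 (2026).

\bibitem{Rado} R. Rado, A theorem on independence relations, \emph{Quart. J. Math. Oxford} \textbf{13} (1942), 83--89.

\bibitem{Thomassen} C. Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} \textbf{555} (1989), 402--412.

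\bibitem{Whiteley} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, \emph{Discrete Comput. Geom.} \textbf{4} (1989), 75--95.

\end{thebibliography}

\end{document}
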